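\documentclass[11pt]{report}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\newtheorem{corollary}{Corollary}[chapter]
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\ub}{\overline{u}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonlinear orbital stability of Lax-Wendroff shock profiles\\
in unweighted and weakly weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear stability of stationary shock profiles of the Lax-Wendroff scheme for scalar conservation laws. Coulombel and Faye proved that spectral stability of the step profile implies orbital stability for perturbations that are small in $\ell^1$ with a weight $|j|^\gamma$, $\gamma\ge 13/24$. We show that no weight is needed when the profiles form a translation periodic family whose members are all spectrally stable. The family is then asymptotically orbitally stable for all small $\ell^2$ perturbations, and in particular for all small $\ell^1$ perturbations. We verify this assumption for the Burgers equation, and for weak shocks of any genuinely nonlinear flux, at CFL numbers in $[1/2,1)$. When only the step profile is assumed to be spectrally stable, which covers all convex or concave fluxes, we lower the exponent $13/24$ to $1/6$. The proofs rest on a particular entropy that the scheme dissipates near non-sonic states, and on the almost conservation by the scheme of the perturbation determinant of the Korteweg-de Vries equation.
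\end{abstract}

\tableofcontents

\chapter*{Notation}

Sequences are indexed by $\Z$, and $(Dw)_j:=w_{j+1}-w_j$. The \emph{mass} of $h\in\ell^1$ is $\sum_j h_j$. The Dirac mass at $k$ is denoted $\boldsymbol{\delta}_k$. For $\gamma\ge0$ and $\delta>0$, the spaces $\ell^q_\gamma$ and $X_\delta$ are defined by the norms:
$$
\|h\|_{\ell^q_\gamma}:=\big\|\big((1+|j|)^\gamma h_j\big)_j\big\|_{\ell^q},\qquad
\|h\|_\delta:=\big\|\big(\rme^{\delta|j|}h_j\big)_j\big\|_{\ell^2}.
$$
The subspace of zero mass sequences in $X_\delta$ is $X^0_\delta$. A sequence is \emph{localized} if it belongs to some $X_\delta$. Sequences are real valued, except in spectral statements. The letters $C$ and $c$ stand for positive constants that may change from line to line and that depend neither on the perturbation nor on time.

\chapter{Introduction}

This article deals with the large time behavior of the Lax-Wendroff scheme near a stationary shock of a scalar conservation law. For monotone schemes, the stability of discrete shock profiles goes back to Jennings \cite{Jennings}. The Lax-Wendroff scheme is not monotone, and its linearization at a constant state is not even power bounded on $\ell^1$ \cite{Thomee}. Its stationary profiles were constructed by Smyrlis \cite{Smyrlis}, who proved their stability under exponentially decaying perturbations.

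Coulombel and Faye \cite{CF} replaced the exponential weights by polynomial ones. They showed that the step profile is spectrally stable for every convex or concave flux, and that spectral stability implies orbital stability for small perturbations in $\ell^1_\gamma$, $\gamma\ge13/24$. To our knowledge this is the best available result. Like the work of Coeuret \cite{Coeuret} on diffusive schemes, it is obtained by inserting bounds for the Green's function in Duhamel's formula. It is pointed out in \cite{CF} that dispersion prevents this method from reaching unweighted $\ell^1$ perturbations.

We improve on \cite{CF} in two directions. The first is to remove the weight altogether, and even the integrability of the perturbation. A small $\ell^2$ perturbation may carry any amount of mass and may thus move the shock through any number of cells. We therefore ask that the profiles be spectrally stable for every position of the shock within a cell. Under this assumption we prove asymptotic orbital stability in $\ell^2$, and we check the assumption for the Burgers equation and for weak genuinely nonlinear shocks when the CFL number is at least $1/2$. The second direction is to keep exactly the assumption of \cite{CF}. We then prove stability for every $\gamma\ge1/6$. For $\gamma\ge1/2$ we obtain the linear decay rates in all the spaces $\ell^1_\beta$ and $\ell^\infty_\beta$ with $0\le\beta\le\gamma$.

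The proofs use three ingredients. First, we show that the solution is the sum of a profile, of two solutions of the \emph{nonlinear} scheme near the constant end states, and of an exponentially localized remainder. The remainder is controlled by the spectral gap in exponentially weighted spaces, the mechanism used in \cite{Smyrlis}. The Green's function of the shock is not needed.

Second, we prove that non-sonic constant states are nonlinearly stable in $\ell^2$. Such an estimate is usually obtained after adding numerical viscosity \cite{MO}, and there are known obstructions to cell entropy inequalities for second order schemes \cite{Sonar}. We observe that for one particular entropy the cubic part of the entropy production sums to zero. This entropy is chosen so that the dispersive term of the modified equation is linear in the entropy variable, a structure that is exploited by design in \cite{LR}.

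Third, we need the $\ell^2$ norm of a perturbation of size $M$ in $\ell^1$ to decay at the linear rate until times of order $M^{-4}$. For this we view the scheme as a dissipative perturbation of the Korteweg-de Vries (KdV) equation. We use the conserved quantity at the level of $H^{-1}$ that is due to Rybkin \cite{Rybkin} and to Killip, Vi\c{s}an and Zhang \cite{KVZ}, in the form developed in \cite{KV}. It has recently been applied to a damped KdV equation in \cite{Shan}.

Two questions are left open. Under the sole assumption of \cite{CF}, we do not know whether stability holds for $0\le\gamma<1/6$. For the Burgers equation, we have not verified the spectral stability of the whole family at CFL numbers below $1/2$.

\bigskip

The article is organized as follows. Chapter \ref{ch2} introduces the scheme and states four theorems, the last two being the main ones. Chapter \ref{ch3} contains the spectral analysis. Constant states are studied in Chapter \ref{ch4}, with the help of linear estimates that are gathered in Appendix \ref{appA}. The orbital stability results are proved in Chapter \ref{ch5}.

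\chapter{The numerical scheme. Assumptions and main results}
\label{ch2}

\section{The scheme and its stationary profiles}

Let $f\in\mathscr{C}^\infty(\R;\R)$ and $\lambda=\Delta t/\Delta x>0$. The Lax-Wendroff scheme for $\partial_tu+\partial_xf(u)=0$ is:
\begin{equation}\label{LW}
u^{n+1}=\cN(u^n),\qquad \cN(u)_j:=u_j-F(u_j,u_{j+1})+F(u_{j-1},u_j),
\end{equation}
$$
F(u,v):=\frac\lambda2\big(f(u)+f(v)\big)-\frac{\lambda^2}2f'\Big(\frac{u+v}2\Big)\big(f(v)-f(u)\big).
$$
It depends only on $\lambda f$, so we take $\lambda=1$ in the proofs. Throughout, $u_\ell$ and $u_r$ are two states that satisfy the Rankine-Hugoniot, entropy and CFL conditions:
\begin{equation}\label{standing}
f(u_\ell)=f(u_r),\qquad -1<\alpha_r<0<\alpha_\ell<1,\qquad\text{where }\alpha_{\ell,r}:=\lambda f'(u_{\ell,r}).
\end{equation}
We set $J:=u_\ell-u_r$. The step $\ub$, equal to $u_\ell$ for $j\le0$ and to $u_r$ for $j\ge1$, is a fixed point of $\cN$.

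A \emph{profile} is a fixed point $v$ of $\cN$ such that $v-\ub$ is localized. Its \emph{excess mass} is the mass of $v-\ub$. Let $\cL_v$ be the linearization of $\cN$ at $v$. We say that $v$ is \emph{spectrally stable} if, for $|z|\ge1$, the equation $\cL_v\,p=z\,p$ has no nonzero localized solution with zero mass.

\begin{assumption}\label{A1}
The step profile $\ub$ is spectrally stable.
\end{assumption}

We check in Section \ref{sec-local} that this follows from \cite[Assumption 1]{CF}. It thus holds for every convex or concave flux.

A \emph{stable arc} is a family $(v^\theta)_{\theta\in\Theta}$ of spectrally stable profiles, indexed by a compact interval, such that $v^\theta$ has excess mass $\theta$ and $\theta\mapsto v^\theta-\ub$ is Lipschitz with values in some $X_\delta$. Under Assumption \ref{A1}, the profiles close to $\ub$ form a stable arc $(v^\theta)_{|\theta|\le\theta_*}$ with $v^0=\ub$ (Lemma \ref{lem-local}). This is the family of \cite{Smyrlis} that is used in \cite{CF}. Our second assumption requires the arc to extend across a whole cell.

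\begin{assumption}\label{A2}
There is a stable arc, indexed by the interval with endpoints $0$ and $J$, such that $v^0=\ub$ and $v^J=(\ub_{j-1})_{j\in\Z}$.
\end{assumption}

In that case we extend the family to all $\theta\in\R$ by setting $v^{\theta+J}_j=v^\theta_{j-1}$. For a viscous shock the analogues of the two assumptions would coincide, since all profiles are translates of one of them.

\section{Main results}

We first give cases in which Assumption \ref{A2} holds.

\begin{theorem}[Spectral stability of the whole family]\label{thm-spec}
\quad
\begin{itemize}
\item[(i)] If $f(u)=u^2/2$ and $1/2\le\alpha_\ell<1$, then Assumption \ref{A2} holds.
\item[(ii)] Let $f'(u_*)=0\ne f''(u_*)$ and $\overline\alpha<1$. There exists $\epsilon>0$ such that Assumption \ref{A2} holds whenever $|u_\ell-u_*|+|u_r-u_*|\le\epsilon$ and $1/2\le\alpha_\ell\le\overline\alpha$.
\end{itemize}
\end{theorem}

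The next result describes the scheme away from the shock. It plays the role that the linear decay estimates have in \cite{CF}.

\begin{theorem}[Nonlinear stability of constant states]\label{thm-const}
Let $0<\lambda|f'(u_*)|<1$. There exist $\epsilon,C>0$ such that the following holds for any solution $u_*+w^n$ of \eqref{LW}. If $\|w^0\|_{\ell^2}\le\epsilon$, then:
\begin{equation}\label{energy}
\forall\,n\ge k\ge0,\qquad \|w^n\|^2_{\ell^2}+\sum_{m\ge k}\|D^2w^m\|_{\ell^2}^2\le C\,\|w^k\|_{\ell^2}^2 .
\end{equation}
If moreover $M:=\|w^0\|_{\ell^1}\le\epsilon$, then:
\begin{equation}\label{decay}
\forall\,n\in\N,\qquad \|w^n\|_{\ell^2}^2\le C\,\big(M^2(1+n)^{-1/4}+M^3\big).
\end{equation}
\end{theorem}

Our first main result involves no weight.

\begin{theorem}[Orbital stability in $\ell^2$]\label{thm-l2}
Let \eqref{standing} and Assumption \ref{A2} hold. There exist $\epsilon,C,c>0$ with the following property. Let $|\theta_0|\le|J|$ and $\|h\|_{\ell^2}\le\epsilon$, and let $(u^n)$ solve \eqref{LW} with $u^0=v^{\theta_0}+h$. Then there are real numbers $\theta_n$ such that:
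\begin{equation}\label{main-l2}
\forall\,n\in\N,\qquad \|u^n-v^{\theta_n}\|_{\ell^2}\le C\,\Big(\sum_{|j|>cn}h_j^2\Big)^{1/2}+C\,\rme^{-cn}\,\|h\|_{\ell^2}.
\end{equation}
In particular, the $\ell^2$ distance from $u^n$ to the family of profiles is at most $C\|h\|_{\ell^2}$ and tends to zero. If in addition $h\in\ell^1_{1/6}$, with no smallness condition in that space, then $\theta_n\to\theta_0+\sum_jh_j$.
\end{theorem}

Our second main result holds under the assumption of \cite{CF}.

\begin{theorem}[Orbital stability with a weak weight]\label{thm-w}
Let \eqref{standing} and Assumption \ref{A1} hold, and let $\gamma\ge1/6$. There exist $\epsilon,C>0$ with the following property. Let $\|h\|_{\ell^1_\gamma}\le\epsilon$, let $\theta$ be the mass of $h$, and let $(u^n)$ solve \eqref{LW} with $u^0=\ub+h$. Then $p^n:=u^n-v^\theta$ tends to zero in $\ell^2$, and:
\begin{equation}\label{rate2}
\|p^n\|_{\ell^2}\le\frac{C\,\|h\|_{\ell^1_\gamma}}{(1+n)^{\sigma(\gamma)}},\qquad
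\sigma(\gamma):=\min\Big(\gamma,\ \frac{4\gamma}3-\frac16,\ 2\gamma-\frac13\Big).
\end{equation}
If $\gamma\ge1/2$, then $\sigma(\gamma)=\gamma$ and, for every $\beta\in[0,\gamma]$:
\begin{equation}\label{rates}
\|p^n\|_{\ell^1_\beta}\le\frac{C\,\|h\|_{\ell^1_\gamma}}{(1+n)^{\gamma-\beta-1/8}},\qquad
\|p^n\|_{\ell^\infty_\beta}\le\frac{C\,\|h\|_{\ell^1_\gamma}}{(1+n)^{\gamma-\beta+\min(\beta,1/3)}}.
\end{equation}
\end{theorem}

The exponents in \eqref{rates} are those of the linear estimates in \cite{CF}. The nonlinear theorem of \cite{CF} covers the range $\gamma\ge13/24$, $\gamma/2-1/8<\beta\le\gamma-1/8$. In the arXiv version, its $\ell^\infty_\beta$ estimate is stated with $1/3$ in place of $\min(\beta,1/3)$. Remark \ref{rem-opt} shows that the minimum is needed, and that \eqref{rate2} is optimal for $\gamma\ge1/2$.

\chapter{Spectral stability}
\label{ch3}

We first turn spectral stability into a spectral gap. We then construct the local family of profiles and prove Theorem \ref{thm-spec}.

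\section{Exponential weights}

For $0<|\alpha|<1$, let $L_\alpha$ be the linearization of $\cN$ at a constant state where $f'=\alpha$. It multiplies the sequence $(\zeta^j)_j$ by:
$$
\Lambda_\alpha(\zeta):=1-\frac\alpha2(\zeta-\zeta^{-1})+\frac{\alpha^2}2(\zeta-2+\zeta^{-1}),
$$
and we have:
\begin{equation}\label{symbol}
|\Lambda_\alpha(\rme^{\mbi\xi})|^2=1-4\alpha^2(1-\alpha^2)\sin^4(\xi/2).
\end{equation}

\begin{lemma}\label{lem-gap}
There exists $\delta_0>0$, locally uniform in $(\alpha_\ell,\alpha_r)$, such that the following holds for $0<\delta\le\delta_0$ and for any profile $v$.
\begin{itemize}
\item[(i)] The operator $L_{\alpha_r}$, resp. $L_{\alpha_\ell}$, has norm less than $1$ on $\ell^2$ with the weight $\rme^{\delta j}$, resp. $\rme^{-\delta j}$.
\item[(ii)] If $|z|\ge1$ and $p$ is a localized solution of $\cL_vp=zp$, then $\limsup_{j\to+\infty}|p_j|^{1/j}\le\frac{1-|\alpha_r|}{1+|\alpha_r|}$. The same holds at $-\infty$ with $\alpha_\ell$.
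\item[(iii)] The profile $v$ is spectrally stable if and only if the spectral radius of $\cL_v$ on $X_\delta^0$ is less than $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The norm of $L_{\alpha_r}$ is $\max_{|\xi|\le\pi}|\Lambda_{\alpha_r}(\rme^{-\delta+\mbi\xi})|$. For $\delta=0$ this modulus is less than $1$ except at $\xi=0$. There it equals $1$, and its derivative with respect to $\delta$ is $\alpha_r<0$. The claim follows by compactness, and the left state is symmetric.

(ii) For $|z|>1$, the equation $\Lambda_{\alpha_r}(\zeta)=z$ has no root on the unit circle, and one of its two roots tends to infinity with $z$. By continuity, one root has modulus at least $1$ whenever $|z|\ge1$. The product of the roots has modulus $\frac{1-|\alpha_r|}{1+|\alpha_r|}$, which therefore bounds the other root. The coefficients of the recurrence $\cL_vp=zp$ converge as $j\to+\infty$, and the limiting characteristic roots have distinct moduli. By Poincar\'e's theorem \cite[Chapter 8]{Elaydi}, either $p_j$ vanishes for large $j$ or $p_{j+1}/p_j$ tends to one of the roots. Since $p$ is localized, the limit is the smaller root.

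(iii) The operator $\cL_v$ preserves mass. By (i), it acts on $X_\delta$ as the sum of an operator of norm less than $1$ and of a compact operator. Composing with the orthogonal projection gives the same property on $X^0_\delta$. Its spectrum in $\{|z|\ge1\}$ thus consists of eigenvalues. By (ii), all localized eigenvectors belong to $X_\delta$ if $\delta_0$ is small.
\end{proof}

Given a stable arc, we may decrease $\delta$ so that $\delta\le\min(\delta_0,\ln2)$. The operator $\cL_\theta:=\cL_{v^\theta}$ depends continuously on $\theta$, so by compactness:
\begin{equation}\label{gap}
\sup_{\theta\in\Theta}\|\cL_\theta^n\|_{X^0_\delta\to X^0_\delta}\le C\,\rme^{-cn}.
\end{equation}

\section{The local family of profiles}
\label{sec-local}

The assumption of \cite{CF} states that a Lopatinskii determinant $\underline\Delta$ has no zero in $\{|z|\ge1\}$ other than a simple zero at $1$. It is proved in \cite[Chapter 3]{CF} that this holds for convex or concave fluxes, that $\cL_{\ub}$ then has no eigenvalue $z\neq1$ with $|z|\ge1$, and that:
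$$
\underline\Delta'(1)=-\frac{(1+\alpha_\ell)(1-\alpha_m)}{\alpha_\ell}+\frac{(1-\alpha_r)(1+\alpha_m)}{\alpha_r},\qquad \alpha_m:=\lambda f'\Big(\frac{u_\ell+u_r}2\Big).
$$
If $p$ is localized and $\cL_{\ub}\,p=p$, then all the linearized fluxes $\partial_uF\,p_j+\partial_vF\,p_{j+1}$ vanish. Up to a constant factor we get $p_0=(1-\alpha_m)/\alpha_\ell$ and $p_1=-(1+\alpha_m)/\alpha_r$, with geometric tails. The mass of $p$ is then $\frac12(1+\alpha_\ell)p_0+\frac12(1-\alpha_r)p_1=-\frac12\underline\Delta'(1)\ne0$. Hence the assumption of \cite{CF} implies Assumption \ref{A1}.

\begin{lemma}\label{lem-local}
Under Assumption \ref{A1}, for small $\delta$, the profiles close to $\ub$ in $X_\delta$ form a stable arc $(v^\theta)_{|\theta|\le\theta_*}$ with $v^0=\ub$.
\end{lemma}

\begin{proof}
The map:
\begin{equation}\label{Phi}
\Phi(y,\theta):=(\cN-\mathrm{Id})(\ub+\theta\,\boldsymbol{\delta}_0+y)
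\end{equation}
is smooth from $X_\delta^0\times\R$ to $X^0_\delta$, and $\partial_y\Phi(0,0)=\cL_{\ub}-\mathrm{Id}$ is invertible by Lemma \ref{lem-gap}. The implicit function theorem gives the family. Its members are spectrally stable because the condition in Lemma \ref{lem-gap}(iii) is open.
\end{proof}

\section{The profiles of the Burgers equation}

After the change of unknown $u\mapsto\lambda u$, we have $\lambda=1$, $f(u)=u^2/2$ and $u_\ell=-u_r=\alpha\in[1/2,1)$. Writing $(u,v)=(m-d,m+d)$, we compute:
$$
2F=m^2(1-2d)+d^2,\qquad F(u,v)=F(-v,-u).
$$
Profiles are obtained by solving $F(v_j,v_{j+1})=\alpha^2/2$. We use the following part of this level set:
$$
m=m(d):=\Big(\frac{\alpha^2-d^2}{1-2d}\Big)^{1/2},\qquad -\alpha\le d\le\frac1{10}.
$$
Along it we set $\nu:=m^2-d$, $A:=\partial_uF$ and $B:=\partial_vF$, so that:
\begin{equation}\label{AB}
2A=m(1-2d)+\nu,\qquad 2B=m(1-2d)-\nu,\qquad 1-\nu=\frac{1-\alpha^2-d-d^2}{1-2d}.
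\end{equation}
Since $\alpha\ge1/2$, we have:
\begin{equation}\label{lower}
4m^2\ge1+2d,\qquad\text{hence}\qquad \nu\ge\frac14-\frac d2\ge\frac15 .
\end{equation}
The derivative of $m^2$ is $2\nu/(1-2d)$, so $m$ is increasing. Let $y_\pm:=m(\pm\frac1{10})\pm\frac1{10}$. As $d$ increases, $v=m+d$ increases from $-\alpha$ to $y_+$, and $v=\alpha$ for $d=0$. Since $A>0$, the curve is a smooth graph $u=\phi(v)$ over $[-\alpha,y_+]$, with $\phi'=-B/A$ and $\phi(\pm\alpha)=\alpha$.

\begin{lemma}\label{lem-phi}
The function $\phi$ maps $[-\alpha,y_+]$ into $I:=[y_-,y_+]$, and it is a strict contraction of $I$.
\end{lemma}

\begin{proof}
The interval $I$ corresponds to $|d|\le1/10$. There we have $m-d\in I$ because $m$ is increasing, and $|B|<A$ because $m$ and $\nu$ are positive.

Let now $d=-e$ with $1/10\le e\le\alpha$. Since $m\le1$, we have $(m+e)^2\ge m^2(1+2e)+e^2=\alpha^2$, so $u=m+e\ge\alpha\ge y_-$. With $k:=e-1/10$, the inequality $m+e\le y_+$ reads $\frac45(m+k)^2\le\alpha^2-\frac1{100}$. Substituting $\alpha^2=m^2(1+2e)+e^2$, it becomes:
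$$
(2+10k)\,m^2-8km+k(k+1)\ge0 .
$$
This holds because the reduced discriminant is $-k(10k^2-4k+2)\le0$.
\end{proof}

For $s\in[-\alpha,\alpha]$, we define $V(s)$ by means of the iterates of $\phi$:
$$
V_0(s):=s,\qquad V_{-j}(s):=\phi^j(s),\qquad V_j(s):=-\phi^j(-s)\qquad(j\ge1).
$$
By Lemma \ref{lem-phi} and the symmetry of $F$, this is a profile, and $s\mapsto V(s)-\ub$ is $\mathscr C^1$ with values in $X_\delta$ for small $\delta$. We have $V(\alpha)=\ub$ and $V(-\alpha)=(\ub_{j+1})_j$.

\section{Proof of Theorem \ref{thm-spec}}

\begin{proposition}\label{prop-burgers}
Every profile $V(s)$, $|s|\le\alpha$, is spectrally stable.
\end{proposition}

\begin{proof}
Assume that $\cL_{V(s)}p=zp$, where $|z|\ge1$ and $p\ne0$ is localized with zero mass. To the edge $(k,k+1)$ we attach $P_k:=\sum_{j\le k}p_j$. We also attach to it the values of $m,d,\nu,A,B$ at the point $(V_k,V_{k+1})$ if $k\le-1$, and at the point $(-V_{k+1},-V_k)$ if $k\ge0$. The two \emph{central} edges $k=-1,0$ have $-\alpha\le d\le0$. All the other edges have $|d|\le1/10$.

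Summing the eigenvalue equation gives:
$$
z\,P_k=(1-\nu_k)\,P_k+A_k\,P_{\rm out}-B_k\,P_{\rm in}.
$$
Here ``out'' denotes the neighboring edge that is farther from the cell $0$, and ``in'' the other neighbor. This is a tridiagonal system. The product $\pi$ of the two coefficients that link two adjacent edges is $B_{-1}B_0$ for the central pair. For any other pair it is $-AB$, with $A$ taken on the inner edge and $B$ on the outer edge.

\emph{Step 1: the numerical range.} Suppose first that no $\pi$ vanishes. We multiply the $P_k$ by positive weights so that the two coefficients of each link have the same modulus $|\pi|^{1/2}$, and we call the result $\xi_k$. The ratio of consecutive weights tends to $(\frac{1+\alpha}{1-\alpha})^{1/2}$ outwards. Since $p$ has zero mass, Lemma \ref{lem-gap}(ii) shows that $\xi\in\ell^2$. Taking the scalar product of the system with $\xi$, we get:
$$
z\sum_k|\xi_k|^2=\sum_k(1-\nu_k)|\xi_k|^2+\sum_kT_k,\qquad |T_k|\le2\,|\pi_k|^{1/2}\,|\xi_k|\,|\xi_{k+1}|,
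$$
where $T_k$ is real if $\pi_k>0$ and purely imaginary if $\pi_k<0$.

If some $\pi$ vanish, the system is block triangular with finitely many blocks, because $B_k$ has a positive limit. The restriction of $P$ to one of the blocks is then an eigenvector of that block, and we argue with this restriction.

For the central link we bound $|T_k|$ by $|B_{-1}||\xi_{-1}|^2+|B_0||\xi_0|^2$. For the other links we bound it by $\frac13A|\xi_{\rm inner}|^2+3|B||\xi_{\rm outer}|^2$. Splitting each $T_k$ in proportion to these two terms shows that $z$ is a convex combination, with weights proportional to $|\xi_k|^2$, of numbers:
$$
z_k=1-\nu_k+\frac t3A_k+t'\cdot\begin{cases}|B_k|&\text{on the central edges,}\\3\,|B_k|&\text{on the other edges.}\end{cases}
$$
The numbers $t,t'$ depend on $k$, have modulus at most $1$, and are either real or purely imaginary. On a non-central edge with $B_k>0$, $t'$ is purely imaginary. We show that $|z_k|<1$ for all $k$, which contradicts $|z|\ge1$.

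\emph{Step 2: the central edges.} Here $e:=-d\ge0$, $m<1$ and $1-\nu>0$. Since $\nu=A-B$, we have $|z_k|\le1-\frac23A+B+|B|$. This is less than $1$ if $B\le0$. If $B>0$, it equals $1-\frac23(A-3B)$, and:
$$
A-3B=m(2m-1)+2e(1-m).
$$
For $m<1/2$, \eqref{lower} gives $A-3B\ge(1-2m)(1-2m^2)>0$. For $m\ge1/2$, we have $A-3B>0$ unless $m=1/2$ and $e=0$, where it vanishes. In this last case the next edge has $B=1/8>0$. Then $t$ is purely imaginary and the triangle inequality is strict.

\emph{Step 3: the other edges.} Since $|d|\le1/10$, \eqref{AB} and \eqref{lower} give $0.44\le m\le1.12$ and $0.2\le\nu\le1.14$. With $x:=|m-\frac12|\le0.62$, the formula $2B=m(1-m)+d(1-2m)$ gives:
$$
\frac14-x^2-\frac x5\le2B\le\frac14-x^2+\frac x5,\qquad\text{hence}\qquad|B|\le0.13 .
$$
If $B\le0$, then $x\ge0.4$, so $m\ge0.9$ and $\nu\ge0.71$. As $A\le\nu$, we get $|z_k|\le|1-\nu|+\nu/3+0.39<0.92$. If $B>0$, then:
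$$
|z_k|^2\le\max\Big\{\Big(|1-\nu|+\frac{\nu+B}3\Big)^2+9B^2,\ (1-\nu)^2+\Big(\frac{\nu+B}3+3B\Big)^2\Big\}.
$$
The right-hand side is increasing in $B$ and convex in $\nu$. For $B=0.13$, it equals $0.9802$ at $\nu=0.2$, and it is less than $0.7$ at $\nu=1.14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spec}]
(i) The sequence $\partial_sV(s)$ is localized, is fixed by $\cL_{V(s)}$, and equals $1$ at $j=0$. By Proposition \ref{prop-burgers}, its mass is not zero. The excess mass of $V(s)$ is therefore a $\mathscr C^1$ diffeomorphism from $[-\alpha,\alpha]$ onto $[-2\alpha,0]$. We take it as the parameter and translate the family by one cell.

(ii) The change of unknown $\tilde u=\lambda f''(u_*)(u-u_*)$ leads to the scheme with ratio $1$ and flux $\tilde f(\tilde u)=\lambda^2f''(u_*)(f(u)-f(u_*))$. It is enough to consider a sequence of shocks with $u_\ell,u_r\to u_*$ and $\alpha_\ell\to\alpha\in[1/2,\overline\alpha]$. Then $\lambda\to\infty$, so $\tilde f\to\tilde u^2/2$ in $\mathscr C^3_{\rm loc}$. By the Rankine-Hugoniot relation, the new end states tend to $\pm\alpha$.

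By (i), the Burgers profiles with $|\theta|\le2$ form a compact curve of zeros of the map \eqref{Phi}, along which $\partial_y\Phi$ is invertible. Far enough in the sequence, the implicit function theorem gives a nearby $\mathscr C^1$ curve of profiles for $\tilde f$, which is unique in a fixed neighborhood. These profiles are spectrally stable by Lemma \ref{lem-gap}(iii). By uniqueness, the curve passes through the step and through its translate.
\end{proof}

\chapter{Nonlinear stability of constant states}
\label{ch4}

This chapter proves Theorem \ref{thm-const} and draws from it a bound on the mass that can cross a given cell. We set $\lambda=1$, $a:=f'$ and $\alpha:=a(u_*)$, with $0<|\alpha|<1$.

\section{A dissipated entropy}

Let $g:=a(1-a^2)$, which does not vanish near $u_*$. We define $\eta$ near $u_*$ by:
$$
\eta''=|g|,\qquad\eta(u_*)=\eta'(u_*)=0 .
$$

\begin{proposition}\label{prop-entropy}
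There exist $\epsilon_0,c>0$ such that, if $u=u_*+w$ with $w\in\ell^2$ and $\|w\|_{\ell^\infty}\le\epsilon_0$, then:
$$
\sum_j\eta\big(\cN(u)_j\big)\le\sum_j\eta(u_j)-c\,\|D^2w\|_{\ell^2}^2 .
$$
\end{proposition}

\begin{proof}
Fix $j$ and write $u_{j\pm1}=u_j\pm d+s/2$. Functions without an argument are evaluated at $u_j$. We let $\mathscr R$ denote any quantity that is $O(d^4+d^2|s|+\|w\|_{\ell^\infty}s^2)$. Note that $d$, $s$ and $\eta'$ are $O(\|w\|_{\ell^\infty})$. Taylor's formula gives:
$$
\cN(u)_j-u_j=-ad+\frac{a^2}2s+aa'd^2-\frac{a'}2ds-\frac{a''}6d^3+O(s^2+d^4),
$$
and then:
\begin{align*}
\eta(\cN(u)_j)-\eta(u_j)={}&-\eta'a\,d+\frac{\eta'a^2}2\,s+\Big(\eta'aa'+\frac{\eta''a^2}2\Big)d^2-\frac{\eta'a'+\eta''a^3}2\,ds\\
&-\Big(\frac{\eta'a''}6+\eta''a^2a'+\frac{\eta'''a^3}6\Big)d^3+\frac{\eta''a^4}8\,s^2+\mathscr R .
\end{align*}
For any smooth functions $\psi_1,\psi_2,\psi_3$, the following quantities telescope and have zero sum over $j$:
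\begin{align*}
T_1&:=\tfrac12\big(\psi_1(u_{j+1})-\psi_1(u_{j-1})\big)=\psi_1'd+\tfrac12\psi_1''ds+\tfrac16\psi_1'''d^3+\mathscr R,\\
T_2&:=\psi_2(u_{j+1})-2\psi_2(u_j)+\psi_2(u_{j-1})=\psi_2's+\psi_2''\big(d^2+\tfrac14s^2\big)+\mathscr R,\\
T_3&:=\psi_3\big(\tfrac{u_j+u_{j+1}}2\big)(Du)_j^2-\psi_3\big(\tfrac{u_{j-1}+u_j}2\big)(Du)_{j-1}^2=2\psi_3\,ds+\psi_3'd^3+\mathscr R .
\end{align*}
We choose $\psi_1'=\eta'a$, $\psi_2'=\eta'a^2/2$ and $\psi_3=\eta''g/4$. Using $g'=a'(1-3a^2)$, we find:
$$
\eta(\cN(u)_j)-\eta(u_j)+T_1-T_2-T_3=\frac{\eta''g'-\eta'''g}{12}\,d^3-\frac{\eta''a^2(1-a^2)}8\,s^2+\mathscr R .
$$
The coefficient of $d^3$ vanishes by our choice of $\eta$, and that of $s^2$ is uniformly negative.

It remains to sum the remainders. Summation by parts and the inequality $|x^3-y^3|\le\frac32|x-y|(x^2+y^2)$ give:
$$
\|Dw\|_{\ell^4}^4\le3\,\|w\|_{\ell^\infty}\,\|D^2w\|_{\ell^2}\,\|Dw\|_{\ell^4}^2 .
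$$
Hence $\sum_j|\mathscr R|\le C\|w\|_{\ell^\infty}\|D^2w\|_{\ell^2}^2$, which is absorbed when $\epsilon_0$ is small.
\end{proof}

The quantity $\sum_j\eta(u_j)$ is comparable to $\|w\|_{\ell^2}^2$, which dominates $\|w\|^2_{\ell^\infty}$. Smallness in $\ell^2$ therefore propagates, and \eqref{energy} follows by induction.

\section{The perturbation determinant}

To obtain decay, we must prevent the energy from accumulating at low frequencies, where it is not dissipated. We do so with the functional of \cite{Rybkin,KVZ}. The facts recalled in this section are those of \cite[Section 2]{KV}, in a different normalization.

Let $\|\cdot\|$ be the norm of $L^2(\R)$, and let the Fourier transform be unitary. For $0<\kappa\le1$ we set:
$$
\|q\|_\pm^2:=\int_\R(\xi^2+4\kappa^2)^{\pm1}|\widehat q(\xi)|^2\,\md\xi,\qquad \varrho(q):=\kappa^{-1/2}\|q\|_- .
$$
Note that $\|q\|_{L^\infty}\le\kappa^{-1/2}\|q\|_+$. \emph{All constants below are independent of $\kappa$.} We define:
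$$
c_3:=\frac{\alpha(1-\alpha^2)}6,\qquad c_4:=\frac{\alpha^2(1-\alpha^2)}8>0,\qquad\mu:=-\frac{f''(u_*)}{6c_3}.
$$
The operator $R:=(\kappa^2-\partial_x^2)^{-1}$ has kernel $\rme^{-\kappa|x-y|}/(2\kappa)$. By Plancherel's theorem, for real $q\in H^\infty(\R)$, the operator $K(q):=R^{1/2}qR^{1/2}$ has Hilbert-Schmidt norm $\varrho(q)$. When $|\mu|\varrho(q)\le1/4$ we may thus define:
$$
\cA(q):=\kappa\sum_{k\ge2}\frac{(-\mu)^{k-2}}k\,\mathrm{tr}\,K(q)^k .
$$
This functional is invariant under translations. Termwise estimates give:
\begin{equation}\label{Abounds}
\tfrac13\|q\|_-^2\le\cA(q)\le\|q\|_-^2,\qquad|\md\cA(q)\varphi|\le2\|q\|_-\|\varphi\|_-,\qquad|\md^2\cA(q)(\varphi,\varphi)|\le2\|\varphi\|_-^2 .
\end{equation}
Hence $\md\cA(q)\varphi=\int\Gamma\varphi\,\md x$ for a function $\Gamma$ with $\|\Gamma\|_+\le2\kappa^{1/2}\varrho(q)$.

Summing the resolvent series gives $\mu\Gamma=\frac12-\kappa\,\mathfrak g$, where $\mathfrak g$ is the diagonal of the Green's function of $-\partial_x^2+\mu q+\kappa^2$. Being a product of two solutions of the homogeneous equation, $\mathfrak g$ satisfies $\mathfrak g'''=4(\mu q+\kappa^2)\mathfrak g'+2\mu q'\mathfrak g$. Therefore:
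\begin{equation}\label{ode}
4\kappa^2\Gamma'-\Gamma'''=q'-\mathcal E,\qquad\mathcal E:=2\mu q'\Gamma+4\mu q\Gamma',\qquad\|\mathcal E\|\le C\varrho(q)\|q\|_+ .
\end{equation}
This also holds for $\mu=0$, where $\Gamma=(4\kappa^2-\partial_x^2)^{-1}q$. Translation invariance gives $\int q\Gamma'=0$, and we recover from \eqref{ode} the conservation of $\cA$ by the KdV flow:
\begin{equation}\label{kdv}
\int\Gamma\,(-q'''+6\mu qq')=4\kappa^2\int q\Gamma'-\int qq'+4\mu\int(q^2\Gamma)'=0 .
\end{equation}

\section{Almost conservation by the scheme}

Let $q^n$ be the function with Fourier transform supported in $[-\pi,\pi]$ such that $q^n(j)=w_j^n$ for all $j$. We have $\|q^n\|=\|w^n\|_{\ell^2}$, and $\|\partial_x^kq^n\|$ is comparable to $\|D^kw^n\|_{\ell^2}$. The scheme reads:
\begin{equation}\label{free}
w^{n+1}_j=(L_\alpha w^n)_j-(Q^n_j-Q^n_{j-1}),\qquad Q_j^n:=Q(w^n_j,w^n_{j+1}),
\end{equation}
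where, by consistency of the numerical flux:
\begin{equation}\label{Q}
Q(x,y)=\tfrac12f''(u_*)\,x^2+O\big(|x|^3+(|x|+|y|)\,|y-x|\big).
\end{equation}

\begin{lemma}\label{lem-step}
There exist $\tau_0,C>0$ such that, if $0<\tau\le\tau_0$ and $\varrho(q^n)\le\tau$, then $|\mu|\varrho(q^{n+1})\le1/4$ and:
$$
\cA(q^{n+1})-\cA(q^n)\le C\,\tau\,\|q^n\|_+^2+C\,\tau^{-1}\,\|\partial_x^2q^n\|^2 .
$$
\end{lemma}

\begin{proof}
Write $q=q^n$ and $\varphi:=q^{n+1}(\cdot+\alpha)-q$. Since $q$ is band-limited, we have $\|q\|_{L^\infty}\le\|q\|\le C\kappa^{1/2}\tau$. Hence $\|q\|_{L^\infty}\|q\|\le C\tau\|q\|_+$. We claim that:
\begin{equation}\label{modified}
\varphi=c_3(-q'''+6\mu qq')-c_4q''''+e_1'''+e_2',
\end{equation}
where $e_1$ has Fourier transform supported in $[-\pi,\pi]$ and:
$$
\|e_1\|\le C\|q''\|,\qquad\|e_2\|\le C\|q\|_{L^\infty}\big(\|q'\|+\|q\|_{L^\infty}\|q\|\big)\le C\kappa^{-1/2}\|q\|_+^2 .
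$$
The linear part of \eqref{free} is handled by the expansion:
\begin{equation}\label{taylor}
\rme^{\mbi\alpha\xi}\Lambda_\alpha(\rme^{\mbi\xi})=1+\mbi c_3\xi^3-c_4\xi^4+O(\xi^5).
\end{equation}
The nonlinear part is the multiplier $-\rme^{\mbi\alpha\xi}(1-\rme^{-\mbi\xi})=-\mbi\xi\,(1+O(\xi))$ applied to the interpolant of $Q^n$. By \eqref{Q}, replacing $Q^n_j$ with $\frac12f''(u_*)(w^n_j)^2$ makes an admissible contribution to $e_2$. The interpolant of $((w_j^n)^2)_j$ differs from $q^2$ only through the frequencies $\pi\le|\xi|\le2\pi$ of $q^2$, so the difference has norm at most $C\|(q^2)'\|$. The term $O(\xi)$ has the same bound. What is left is $-f''(u_*)qq'=6c_3\mu qq'$, and \eqref{modified} follows.

Every term of \eqref{modified} is a derivative, so:
$$
\|\varphi\|_-\le C\big(\|q''\|+\|q\|_{L^\infty}\|q\|\big)\le C\min\big(\|q\|_-,\ \|q''\|+\tau\|q\|_+\big).
$$
For small $\tau_0$, the segment $[q,q+\varphi]$ thus lies in the domain of $\cA$. By translation invariance and \eqref{Abounds}:
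$$
\cA(q^{n+1})-\cA(q)\le\int\Gamma\varphi+C\|q''\|^2+C\tau^2\|q\|_+^2 .
$$
The first term of \eqref{modified} does not contribute to the integral, by \eqref{kdv}. By \eqref{ode}, we have $\Gamma'''=-\Pi(q'-\mathcal E)$, where $\Pi$ is the Fourier multiplier $\xi^2/(\xi^2+4\kappa^2)\in[0,1]$. The three other terms therefore satisfy:
\begin{gather*}
-\int\Gamma q''''=\int\Gamma'''q'\le\|\mathcal E\|\,\|q'\|\le C\tau\|q\|_+^2,\\
\Big|\int\Gamma e_1'''\Big|\le C\|q\|_+\|q''\|,\qquad\Big|\int\Gamma e_2'\Big|\le\|\Gamma\|_+\|e_2\|\le C\tau\|q\|_+^2 .
\end{gather*}
We conclude with Young's inequality.
\end{proof}

\section{End of the proof of Theorem \ref{thm-const}}

Let $E_n:=\|w^n\|_{\ell^2}^2$. We find constants $A,c_0>0$ such that:
\begin{equation}\label{induction}
E_n\le A\,M^2(1+n)^{-1/4}\qquad\text{for }n\le c_0M^{-4}.
\end{equation}
For later times, \eqref{energy} then gives $E_n\le CM^3$, and \eqref{decay} follows.

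We use two more parameters $B\ge2$ and $\tau\le\tau_0$. The constants $C$ below do not depend on $A,B,\tau,c_0$. By \eqref{energy}, the bound \eqref{induction} holds for $n\le B^4$ if $A\ge CB$. Let now $B^4<T\le c_0M^{-4}$, assume \eqref{induction} for all $n<T$, and set $\kappa:=BT^{-1/4}\le1$.

We have $\|q'\|^2\le\|q\|\,\|q''\|$. By \eqref{energy} and the Cauchy-Schwarz inequality, $\sum_{k\le n\le2k}\|\partial_xq^n\|^2\le C(1+k)^{1/2}E_k$. Summing over dyadic blocks, we get:
$$
\sum_{n<T}\|q^n\|_+^2\le C\,AB^2M^2T^{1/4}.
$$
Moreover $|\widehat{q^0}|\le M$, so $\|q^0\|_-^2\le CM^2/\kappa$. Let $n\le T$ be such that $\varrho(q^m)\le\tau$ for all $m<n$. Lemma \ref{lem-step}, \eqref{Abounds} and \eqref{energy} give:
\begin{equation}\label{lowfreq}
\kappa^2\|q^n\|_-^2\le C\,M^2T^{-1/4}\big(B+\tau AB^4+\tau^{-1}B^2\big).
\end{equation}
Dividing by $\kappa^3$ yields $\varrho(q^n)^2\le C(A,B,\tau)\,M^2T^{1/2}$. This is at most $\tau^2$ if $c_0$ is small in terms of $A,B,\tau$. By induction, \eqref{lowfreq} then holds for all $n\le T$.

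By \eqref{energy}, there is some $n\in[T/2,T]$ with $\|\partial_x^2q^n\|^2\le CT^{-1}E_{\lceil T/2\rceil}\le CAM^2T^{-5/4}$. Splitting the frequencies at $|\xi|=\kappa$, we obtain:
\begin{align*}
E_T\le CE_n&\le C\kappa^2\|q^n\|_-^2+C\kappa^{-4}\|\partial_x^2q^n\|^2\\
&\le C_1M^2(1+T)^{-1/4}\big(B+\tau^{-1}B^2+\tau AB^4+AB^{-4}\big).
\end{align*}
We first choose $B$ with $C_1B^{-4}\le1/3$, then $\tau$ with $C_1\tau B^4\le1/3$, then $A$ large, and finally $c_0$. This gives \eqref{induction} at time $T$ and completes the proof.

\section{Consequences}

\begin{corollary}\label{cor}
Let $M=\|w^0\|_{\ell^1}\le\epsilon$ and $n\ge1$. Then:
\begin{equation}\label{partial}
\sup_{k\in\Z}\Big(\Big|\sum_{j>k}w_j^n\Big|+\Big|\sum_{j\le k}w_j^n\Big|\Big)\le C\big(M+M^{4/3}n^{1/6}+M^2n^{1/3}\big).
\end{equation}
If moreover $M^2n\le1$, then $\|w^n\|_{\ell^1}\le CMn^{1/8}$ and $\|w^n\|_{\ell^\infty}\le CMn^{-1/3}$.
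\end{corollary}

\begin{proof}
Duhamel's formula for \eqref{free} reads:
$$
w_j^n=(L_\alpha^nw^0)_j-(Y_j-Y_{j-1}),\qquad Y:=\sum_{m<n}L_\alpha^{n-1-m}Q^m,\qquad\|Q^m\|_{\ell^1}\le CE_m .
$$
The partial sums of $L_\alpha^nw^0$ are $O(M)$ by Lemma \ref{lem-green}, so we need to bound $\|Y\|_{\ell^\infty}$. Set $\overline E:=M^2n^{-1/4}+M^3$. By \eqref{symbol} and \eqref{decay}, the Fourier series $\widehat Y$ is bounded by $Cn\overline E$. We also have $\|DY\|_{\ell^2}\le\|w^n\|_{\ell^2}+\|L_\alpha^nw^0\|_{\ell^2}\le C\overline E^{1/2}$. Hence, for any $\xi_0>0$:
$$
\|Y\|_{\ell^\infty}\le\int_{-\pi}^\pi|\widehat Y|\,\md\xi\le C\big(\xi_0\,n\overline E+\xi_0^{-1/2}\,\overline E^{1/2}\big).
$$
The choice $\xi_0=n^{-2/3}\overline E^{-1/3}$ gives $Cn^{1/3}\overline E^{2/3}$, which proves \eqref{partial}.

If $M^2n\le1$, then $E_m\le CM^2(1+m)^{-1/4}$ for $m<n$. Lemma \ref{lem-green} gives $\|DY\|_{\ell^1}\le CM^2n^{5/8}\le CMn^{1/8}$ and $\|DY\|_{\ell^\infty}\le CM^2n^{1/6}\le CMn^{-1/3}$. The linear term obeys the same bounds.
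\end{proof}

\chapter{Nonlinear orbital stability}
\label{ch5}

We let the two halves of the perturbation evolve as if there were no shock. We then glue them to a profile whose parameter records the mass that they have brought to the shock.

\section{The incoming waves}

Let $h$ be small in $\ell^2$. Let $u_\ell+l^n$ and $u_r+r^n$ be the solutions of \eqref{LW} on the whole of $\Z$ with $l^0=h\one_{j\le0}$ and $r^0=h\one_{j\ge1}$. By \eqref{energy}, $l^n$ and $r^n$ are $O(\|h\|_{\ell^2})$ in $\ell^2$. The next lemma shows that only the distant part of $h$ matters at time $n$.

\begin{lemma}\label{lem-far}
There exist $b\in(0,1)$ and $C,c>0$ such that the following holds for small $\|h\|_{\ell^2}$. Given $n\in\N$, let $\tilde l$ and $\tilde r$ be defined in the same way as $l$ and $r$ from the data $h\one_{j<-bn}$ and $h\one_{j>bn}$. Then:
$$
|l_j^n-\tilde l_j^n|\,\one_{j\le bn+1}+|r_j^n-\tilde r_j^n|\,\one_{j\ge-bn}\le C\,\rme^{-c(n+|j|)}\,\|h\|_{\ell^2}.
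$$
\end{lemma}

\begin{proof}
At each step, $r^m-\tilde r^m$ is multiplied by $L_{\alpha_r}$ plus a tridiagonal matrix with coefficients $O(\|h\|_{\ell^2})$. By Lemma \ref{lem-gap}(i), this operator has norm at most $\rme^{-4\delta b}$ on $\ell^2$ with the weight $\rme^{\delta j}$, for some $b\in(0,1)$. The initial norm is at most $\rme^{\delta bn}\|h\|_{\ell^2}$. Thus $|r_j^n-\tilde r_j^n|\le\rme^{-\delta(j+3bn)}\|h\|_{\ell^2}$, and $j+3bn\ge|j|+bn$ for $j\ge-bn$. The left side is symmetric.
\end{proof}

We introduce the nonincreasing function $\Omega(x):=\|h\one_{|j|>x}\|_{\ell^2}+\rme^{-x}\|h\|_{\ell^2}$. Applying \eqref{energy} to $\tilde l$ and $\tilde r$ gives:
\begin{equation}\label{omega}
\|l^n\one_{j\le bn+1}\|_{\ell^2}+\|r^n\one_{j\ge-bn}\|_{\ell^2}\le C\,\Omega(cn).
\end{equation}

\section{Gluing the waves to a profile}

Let $(v^\theta)_{\theta\in\Theta}$ be a stable arc. Using \eqref{gap}, we fix an integer $N\ge1/b$ such that $\cL_\theta^N$ has norm at most $1/16$ on $X^0_\delta$ for all $\theta\in\Theta$.

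\begin{lemma}\label{lem-glue}
There exist $\epsilon_1,C_1>0$ with the following property. Let $u^n$, $u_\ell+l^n$ and $u_r+r^n$ be any three solutions of \eqref{LW} for $0\le n\le N$, with $l^n,r^n\in\ell^2$. Set:
$$
w^n:=l^n\one_{j\le0}+r^n\one_{j\ge1},\qquad\omega:=\max_{0\le n\le N}\Big(\sup_{j\le1}|l^n_j|+\sup_{j\ge0}|r^n_j|\Big).
$$
Assume that $u^0=v^{\theta_0}+w^0+y^0$, where $y^0\in X^0_\delta$, $\|y^0\|_\delta+\omega\le\epsilon_1$ and $[\theta_0-C_1\omega,\theta_0+C_1\omega]\subset\Theta$. Then $u^n=v^{\theta_n}+w^n+y^n$ for $0\le n\le N$, with $y^n\in X^0_\delta$ and:
$$
|\theta_n-\theta_0|\le C_1\omega,\qquad\|y^n\|_\delta\le C_1(\|y^0\|_\delta+\omega),\qquad\|y^N\|_\delta\le\tfrac18\|y^0\|_\delta+C_1\omega .
$$
\end{lemma}

\begin{proof}
We define the parameters by:
$$
\theta_{n+1}-\theta_n:=F(u_\ell+l_0^n,u_\ell+l^n_1)-F(u_r+r^n_0,u_r+r^n_1).
$$
This increment is $O(\omega)$ because $f(u_\ell)=f(u_r)$. Then $y^n:=u^n-v^{\theta_n}-w^n$ satisfies:
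\begin{align*}
y^{n+1}&=\cN(v^{\theta_n}+w^n+y^n)-\cN(v^{\theta_n}+w^n)+S^n,\\
S^n&:=\big[\cN(v^{\theta_n}+w^n)-\cN(v^{\theta_n})-w^{n+1}\big]-\big(v^{\theta_{n+1}}-v^{\theta_n}\big).
\end{align*}
For $j\ge2$, the bracket is the $j$-th component of the mixed difference:
$$
\cN(v^{\theta_n}+r^n)-\cN(v^{\theta_n})-\cN(u_r+r^n)+\cN(u_r).
$$
It is therefore bounded by $C\omega\max_{|i-j|\le1}|v_i^{\theta_n}-u_r|$. The analogous bound holds for $j\le-1$, and the bracket is $O(\omega)$ for $j=0,1$. Hence $\|S^n\|_\delta\le C\omega$.

We next compute the mass of $S^n$, taking limits of sums over $|j|\le R$. The sum of $(\cN-\mathrm{Id})(v^{\theta_n}+w^n)$ is $f(u_\ell)-f(u_r)=0$. The sum of $w^{n+1}-w^n$ telescopes on each half-line and equals $\theta_n-\theta_{n+1}$. The sum of $v^{\theta_{n+1}}-v^{\theta_n}$ is $\theta_{n+1}-\theta_n$. So $S^n$ has zero mass, and by induction $y^n\in X^0_\delta$.

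As long as $\|y^n\|_\delta\le1$, Taylor's formula now gives:
$$
\|y^{n+1}-\cL_{\theta_0}y^n\|_\delta\le C\big(\omega+\|y^n\|_\delta\big)\|y^n\|_\delta+C\omega .
$$
Since $N$ is fixed, for small $\epsilon_1$ we get $\|y^n-\cL^n_{\theta_0}y^0\|_\delta\le C\epsilon_1\|y^0\|_\delta+C\omega$ for all $n\le N$. We finally take $C\epsilon_1\le1/16$.
\end{proof}

\section{Proof of Theorem \ref{thm-l2}}

We take $\Theta=[-2|J|,2|J|]$. The interface between the two waves has to follow the shock. For $k\in\Z$ we therefore set:
$$
w^{n,k}:=l^n\one_{j\le k}+r^n\one_{j>k},\qquad\|y\|_{\delta,k}:=\|(y_{j+k})_j\|_\delta .
$$
We construct by induction on $i\in\N$ a decomposition:
$$
u^{iN}=v^{\vartheta_i}+w^{iN,k_i}+y^{(i)},\qquad|k_i|\le i,\qquad|\vartheta_i-k_iJ|\le|J|,\qquad y^{(i)}\in X_\delta^0,
$$
such that $\zeta_i:=\|y^{(i)}\|_{\delta,k_i}$ satisfies:
\begin{equation}\label{zeta}
\zeta_0=0,\qquad\zeta_{i+1}\le\tfrac14\zeta_i+C\,\Omega(ciN).
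\end{equation}
This recursion keeps $\zeta_i\le C\|h\|_{\ell^2}$. We start from $k_0=0$, $\vartheta_0=\theta_0$ and $y^{(0)}=0$.

Given the decomposition at step $i$, we apply Lemma \ref{lem-glue} after a translation by $k_i$ in space and by $iN$ in time. Since $|k_i|\le i\le biN$, \eqref{omega} gives $\omega\le C\Omega(ciN)$. The assumptions of the lemma thus hold if $\epsilon$ is small. For $iN\le n\le(i+1)N$, we obtain:
\begin{equation}\label{decomp}
u^n=v^{\theta_n}+w^{n,k_i}+y^n,\qquad y^n\in X_\delta^0,\qquad\|y^n\|_{\delta,k_i}\le C_1(\zeta_i+\omega).
\end{equation}
At the time $n=(i+1)N$, let $k_{i+1}$ be an integer nearest to $\theta_n/J$. Then $|k_{i+1}-k_i|\le1$. The sequence $e:=w^{n,k_i}-w^{n,k_{i+1}}$ is supported on at most one of the cells $k_i$, $k_i+1$, and it is bounded by $\omega$. We set:
$$
\vartheta_{i+1}:=\theta_n+\sum_je_j,\qquad y^{(i+1)}:=y^n+e+v^{\theta_n}-v^{\vartheta_{i+1}}.
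$$
Then $y^{(i+1)}$ has zero mass, $|\vartheta_{i+1}-k_{i+1}J|\le|J|/2+\omega\le|J|$, and $\zeta_{i+1}\le\rme^\delta(\frac18\zeta_i+C\omega)$. As $\rme^\delta\le2$, the induction is complete.

From \eqref{zeta} we get $\zeta_i\le C\sum_{m<i}4^{m-i}\Omega(cmN)$. Splitting this sum at $m=i/2$ and decreasing $c$, we deduce from \eqref{decomp} and \eqref{omega} that:
\begin{equation}\label{ybound}
\|y^n\|_{\delta,k_i}+\|w^{n,k_i}\|_{\ell^2}\le C\,\Omega(cn).
\end{equation}
This proves \eqref{main-l2}.

Let finally $h\in\ell^1$, and set $\theta:=\theta_0+\sum_jh_j$ and $M_n:=\|h\one_{|j|>bn}\|_{\ell^1}$. The scheme conserves mass, so \eqref{decomp} gives $\theta-\theta_n=\sum_jw_j^{n,k_i}$. We use Lemma \ref{lem-far} and apply \eqref{partial} to $\tilde l$ and $\tilde r$. As soon as $M_n$ is small, we obtain:
\begin{equation}\label{shift}
|\theta_n-\theta|\le C\big(M_n+M_n^{4/3}n^{1/6}+M_n^2n^{1/3}+\rme^{-cn}\|h\|_{\ell^2}\big).
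\end{equation}
If $h\in\ell^1_{1/6}$, then $n^{1/6}M_n\to0$, and therefore $\theta_n\to\theta$. This completes the proof.

\section{Proof of Theorem \ref{thm-w}}

We use the arc of Lemma \ref{lem-local} with $\theta_0=0$, and we set $H:=\|h\|_{\ell^1_\gamma}$. We have:
$$
M_n+\Omega(cn)\le CH(1+n)^{-\gamma}.
$$
We repeat the previous induction without moving the interface, that is, with $k_i=0$ for all $i$. It only remains to check that the parameter stays well inside $[-\theta_*,\theta_*]$. Wherever the decomposition \eqref{decomp} has been constructed, \eqref{shift} holds. Since $\gamma\ge1/6$, it gives $|\theta_n|\le CH\le\theta_*/2$ if $\epsilon$ is small. Lemma \ref{lem-glue} therefore applies at every step, and \eqref{ybound} and \eqref{shift} hold for all $n$. We thus have:
\begin{equation}\label{final}
p^n=\big(v^{\theta_n}-v^\theta+y^n\big)+w^{n,0},\qquad\|v^{\theta_n}-v^\theta+y^n\|_\delta\le CH(1+n)^{-\sigma(\gamma)}.
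\end{equation}
Together with \eqref{ybound}, this proves \eqref{rate2}. Convergence in $\ell^2$ also holds for $\gamma=1/6$, because $\theta_n\to\theta$.

Let now $\gamma\ge1/2$, $0\le\beta\le\gamma$ and $n\ge1$. The first term of \eqref{final} is $O(Hn^{-\gamma})$ in $\ell^1_\beta$. To prove \eqref{rates}, it is enough to show that:
\begin{equation}\label{wrates}
n^{-1/8}\|w^{n,0}\|_{\ell^1_\beta}+n^{1/3}\|w^{n,0}\|_{\ell^\infty_\beta}\le CHn^{\beta-\gamma}.
\end{equation}
We treat $j\ge1$, the other side being symmetric.

For $1\le j\le2n$, Lemma \ref{lem-far} allows us to replace $r^n$ with $\tilde r^n$. Since $M_n^2n\le CH^2\le1$, Corollary \ref{cor} bounds the contribution of this region to \eqref{wrates} by $Cn^\beta M_n+C\rme^{-cn}H$.

For $2^in<j\le2^{i+1}n$ with $i\ge1$, the value $r_j^n$ depends only on the restriction of $h$ to $(2^{i-1}n,2^{i+2}n]$. Let $M^{(i)}\le M_n$ be the $\ell^1$ norm of this restriction. Corollary \ref{cor} bounds the contribution of this region by $C(2^in)^\beta M^{(i)}$. Finally:
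$$
\sum_{i\ge1}(2^in)^\beta M^{(i)}\le n^{\beta-\gamma}\sum_{i\ge1}(2^in)^\gamma M^{(i)}\le CHn^{\beta-\gamma}.
$$
This proves \eqref{wrates} and Theorem \ref{thm-w}.

\begin{remark}\label{rem-opt}
No rate better than $n^{-\gamma}$ can hold, even in $\ell^\infty$. Indeed, take $h=\theta\,\boldsymbol{\delta}_{2n}$ with $\theta=\epsilon(1+2n)^{-\gamma}$. At time $n$ we still have $u^n_j=\ub_j$ for $j<n$. The sequence $v^\theta-\ub$ has mass $\theta$ and norm $O(\theta)$ in $X_\delta$. Hence $\|p^n\|_{\ell^\infty}\ge c\,\theta\ge c\,n^{-\gamma}\|h\|_{\ell^1_\gamma}$ for large $n$.
\end{remark}

\appendix
\chapter{The Green's function for the Cauchy problem}
\label{appA}

Let $0<|\alpha|<1$ and $G^n:=L_\alpha^n\boldsymbol{\delta}_0$. The following bounds are known. The last one is due to Estep, Loss and Rauch \cite{ELR}, and finer pointwise estimates can be found in \cite{CF}. We include a short proof.

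\begin{lemma}\label{lem-green}
For $n\ge1$ and $p\in\{0,1\}$, there holds:
\begin{gather*}
\|D^pG^n\|_{\ell^1}\le Cn^{\frac18-\frac p4},\qquad\|D^pG^n\|_{\ell^2}\le Cn^{-\frac18-\frac p4},\qquad\|D^pG^n\|_{\ell^\infty}\le Cn^{-\frac13-\frac p4},\\
\sup_{k<k'}\Big|\sum_{k\le j<k'}G_j^n\Big|\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Set $\Psi_n(\xi):=\big(\rme^{\mbi\alpha\xi-\mbi c_3\xi^3}\Lambda_\alpha(\rme^{\mbi\xi})\big)^n$. By \eqref{symbol} and \eqref{taylor}, we have $|\Psi_n|\le\rme^{-cn\xi^4}$ and $|\Psi_n'|\le Cn|\xi|^3\rme^{-cn\xi^4}$ on $[-\pi,\pi]$. With $x:=j-\alpha n$:
$$
(D^pG^n)_j=\frac1{2\pi}\int_{-\pi}^\pi\rme^{\mbi(x\xi+nc_3\xi^3)}(\rme^{\mbi\xi}-1)^p\,\Psi_n(\xi)\,\md\xi .
$$
The amplitude has supremum and total variation $O(n^{-p/4})$, so van der Corput's lemma gives the $\ell^\infty$ bound. Plancherel's theorem gives the $\ell^2$ bound, as well as $\|x\,D^pG^n\|_{\ell^2}\le Cn^{3/8-p/4}$. The $\ell^1$ bound follows from the Cauchy-Schwarz inequality, applied separately on $|x|\le\sqrt n$ and on $|x|>\sqrt n$.

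A partial sum of $G^n$ is the difference of two principal value integrals of the above form with $p=-1$. We may replace $(\rme^{\mbi\xi}-1)^{-1}$ with $(\mbi\xi)^{-1}$, and $\Psi_n$ with $\one_{|\xi|\le n^{-1/4}}$, at the cost of a bounded error. We are left with:
$$
\int_0^{n^{-1/4}}\sin(x\xi+nc_3\xi^3)\,\frac{\md\xi}\xi .
$$
On $[0,n^{-1/3}]$, dropping the cubic term costs a bounded error and leaves a bounded sine integral. The integral over $[n^{-1/3},n^{-1/4}]$ is bounded by van der Corput's lemma.
\end{proof}

\end{document}
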